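\documentclass[reqno]{amsart}
\usepackage{amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{crl}{Corollary}
\newtheorem{lem}{Lemma}

\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\newcommand{\qBin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Polynomial analogues of Jacobi's and Lebesgue's identities]
{Short proofs of the polynomial analogues of\\
Jacobi's triple product and Lebesgue's identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alladi and Berkovich found a polynomial analogue of Jacobi's triple product
identity and showed it to be a special case of a three-parameter weighted
partition identity. We prove the analogue in a few lines from Euler's finite
binomial theorem. We then prove the three-parameter identity from the
$q$-Pascal rules, by observing that two products of $2\times2$ matrices are
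conjugate. The bounded G\"ollnitz theorem, which the original proof took as
its starting point, becomes a corollary, as do the polynomial analogue of
Lebesgue's identity and the two-parameter extension of Jacobi's identity.
\end{abstract}

\maketitle

\section{Introduction}

With the notation
\[
T_n=\frac{n(n+1)}2,\qquad (a)_n=\prod_{r=0}^{n-1}(1-aq^r),\qquad
(a_1,\dots,a_s)_n=(a_1)_n\cdots(a_s)_n,
\]
the triple product identity of Jacobi takes the form
\begin{equation}
\sum_{n\ge0}q^{T_n}\frac{z^{-n}+z^{n+1}}{1+z}=(-zq,-z^{-1}q,q)_\infty .
\label{eq:jtp}
\end{equation}
Alladi and Berkovich \cite{AB1}, \cite{AB2} discovered that the partial sums
of this series are values of a cyclic triple sum. For integers $L,i,j,k$ let
\begin{equation}
w_L(i,j,k)=q^{T_i+T_j+T_k}\qBin{L-i}{j}\qBin{L-j}{k}\qBin{L-k}{i},
\label{eq:w}
\end{equation}
where
\[
\qBin{n}{m}=
\begin{cases}\dfrac{(q)_n}{(q)_m(q)_{n-m}},&\text{if }0\le m\le n,\\[1ex]
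0,&\text{otherwise,}\end{cases}
\]
and put
\begin{equation}
W_L=W_L(A,B,C)=\sum_{i,j,k\ge0}w_L(i,j,k)A^iB^jC^k .
\label{eq:W}
\end{equation}
In particular, $W_0=1$ and $W_{-1}=0$. Their result \cite[(1.12)]{AB2},
which tends to \eqref{eq:jtp} as $L\to\infty$, is the following.

\begin{thm}[Alladi, Berkovich]\label{thm:1}
For every integer $L\ge0$,
\begin{equation}
\sum_{n=0}^Lq^{T_n}\frac{z^{-n}+z^{n+1}}{1+z}
=\sum_{i,j,k\ge0}(-1)^kz^{i-j}q^{T_i+T_j+T_k}
\qBin{L-i}{j}\qBin{L-j}{k}\qBin{L-k}{i}.
\label{eq:main}
\end{equation}
\end{thm}

Berkovich and Riese \cite{BR} proved \eqref{eq:main} with a
computer-generated recurrence of order four. The $q$-hypergeometric proof in
\cite{AB2} uses Heine's transformation, the $q$-Chu--Vandermonde sum and
limiting cases of the Sears--Carlitz transformation. The shortest earlier
proof known to us is due to Warnaar \cite{W}. He extracts the coefficient of
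each power of $z$, and then applies a ${}_2\phi_1$ evaluation (which he
derives from Heine's transformation), the $q$-binomial theorem, an
interchange of sums and the $q$-Chu--Vandermonde sum.

Behind \eqref{eq:main} stands a more general result, \cite[Theorem~4]{AB2},
which identifies $W_L(A,B,C)$, for arbitrary $A,B,C$, with a weighted count
of partitions into distinct parts $\le L$. It is deduced there from the
bounded version \cite{AB1} of G\"ollnitz's theorem \cite{G}, \cite{AAG}. That
version was proved in \cite{AB1} by means of recurrences for a doubly bounded
multiple sum, Jackson's ${}_6\phi_5$ sum and the $q$-Pfaff--Saalsch\"utz sum,
and in \cite{BR} with computer assistance.

Our aim is to give simpler proofs of both results. In \S2 we prove
Theorem~\ref{thm:1}, using no summation formula other than \eqref{eq:euler}
below. The remaining sections are independent of \S2. In \S3 we obtain a
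$q$-difference equation for the generating function of the $W_L$ from a single
relation between $2\times2$ matrices. In \S4 we read off from it the weighted
partition identity and the bounded G\"ollnitz theorem, and in \S5 the
analogue of Lebesgue's identity and the two-parameter extension of
\eqref{eq:jtp} given in \cite{AB2}. A few closing comments make up \S6.

All that we quote are three classical expansions
\cite[Theorems 3.3 and 2.1]{A2}. The first is Euler's finite binomial theorem
\begin{equation}
(-yq)_n=\sum_{m=0}^nq^{T_m}\qBin{n}{m}y^m\qquad(n\ge0).
\label{eq:euler}
\end{equation}
The other two, needed only in \S5, are
\begin{equation}
\frac1{(y)_{n+1}}=\sum_{m\ge0}\qBin{n+m}{m}y^m\quad(n\ge0),\qquad
\frac{(ay)_\infty}{(y)_\infty}=\sum_{m\ge0}\frac{(a)_m}{(q)_m}y^m .
\label{eq:cauchy}
\end{equation}
All series are formal, and $[x^t]f(x)$ stands for the coefficient of $x^t$ in
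$f(x)$.

\section{Elementary approach to \eqref{eq:main}}

Let $S_L=W_L(z,z^{-1},-1)$ be the right hand side of \eqref{eq:main}. As in
\cite{AB2} and \cite{W}, we sum over $k$ first. Suppose that $i,j\ge0$ and
$i+j\le L$. For $0\le k\le L$,
\[
(q)_i\qBin{L-k}{i}=\prod_{r=0}^{i-1}(1-q^{L-r}q^{-k})
\]
is a polynomial in $q^{-k}$ of degree $i\le L-j$ with constant term $1$. By
\eqref{eq:euler},
\[
\sum_{k}(-1)^kq^{T_k}\qBin{L-j}{k}q^{-km}=(q^{1-m})_{L-j},
\]
which vanishes for $1\le m\le L-j$. So only the constant term contributes,
and $\sum_k(-1)^kw_L(i,j,k)$ equals
\begin{equation}
u_L(i,j)=q^{T_i+T_j}\frac{(q)_{L-i}(q)_{L-j}}{(q)_i(q)_j(q)_{L-i-j}} .
\label{eq:u}
\end{equation}
Setting $u_L(i,j)=0$ for all other pairs $(i,j)$, we have
$S_L=\sum_{i,j}u_L(i,j)z^{i-j}$.

Now let $L\ge1$. For $0\le i,j<L$ with $i+j\le L$, multiply the identity
\[
(1-q^{L-i})(1-q^{L-j})=(1-q^L)(1-q^{L-i-j})+q^{L-i-j}(1-q^i)(1-q^j)
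\]
by $u_L(i,j)/\{(1-q^{L-i})(1-q^{L-j})\}$. The result is
\begin{equation}
u_L(i,j)=(1-q^L)u_{L-1}(i,j)+q^Lu_{L-2}(i-1,j-1).
\label{eq:urec}
\end{equation}
At every other pair $(i,j)$ all three terms of \eqref{eq:urec} vanish, except
that $u_L(L,0)=u_L(0,L)=q^{T_L}$. Hence
\begin{equation}
S_L=(1-q^L)S_{L-1}+q^LS_{L-2}+q^{T_L}(z^L+z^{-L}).
\label{eq:Srec}
\end{equation}
In terms of $d_L=q^{-T_L}(S_L-S_{L-1})$ this reads
\[
d_L+d_{L-1}=z^L+z^{-L},\qquad d_0=1 .
\]
The sequence $(z^{-L}+z^{L+1})/(1+z)$ satisfies the same two conditions, so
it equals $d_L$. Since $S_L=\sum_{n=0}^Lq^{T_n}d_n$, Theorem~\ref{thm:1} is
proved. \qed

\section{A $q$-difference equation for the triple sum}

We now leave $A,B,C$ free. The essential step is a relation for the summand
\eqref{eq:w}.

\begin{lem}\label{lem:1}
Let $L\ge3$ and let $i,j,k$ be integers. Then
\begin{multline}
\sum(-1)^dq^{T_L-T_{L-d}}\,w_{L-d}(i-\alpha,\,j-\beta,\,k-\gamma)\\
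=\sum q^{T_L-T_{L-d}}\,
w_{L-d-1}(i-\beta-\gamma,\,j-\gamma-\alpha,\,k-\alpha-\beta),
\label{eq:wrec}
\end{multline}
where both sums are over $\alpha,\beta,\gamma\in\{0,1\}$, and
$d=\alpha+\beta+\gamma$.
\end{lem}

Written out, \eqref{eq:wrec} is the fourth order recurrence that Andrews
\cite{A1} found on the partition side of G\"ollnitz's theorem (see
\cite[\S2]{AB1}). The recurrence of \cite{BR} mentioned in \S1 is a
specialization of it. What we add is a direct proof for $w_L$. It uses a
standard transfer matrix device: a cyclic sum is a trace, and a trace is
unchanged by conjugation.

To prove \eqref{eq:wrec}, extend $(a)_n$ to $n<0$ by $(a)_n=1/(aq^n)_{-n}$,
and let $E(n,m)=[y^m](-yq)_n$ for all integers $n,m$. Thus $E(n,m)=0$ for
$m<0$, and $E(n,m)=q^{T_m}\qBin{n}{m}$ for $n\ge0$. From
\[
(-yq)_n=(1+yq^n)(-yq)_{n-1}=(1+yq)(-yq^2)_{n-1}
\]
we get the two $q$-Pascal rules, valid for all $n$ and $m$:
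\begin{align}
E(n,m)-q^nE(n-1,m-1)&=E(n-1,m),\label{eq:p1}\\
q^{-m}E(n,m)-E(n-1,m-1)&=E(n-1,m).\label{eq:p2}
\end{align}
With $n=L-i$, define
\begin{align*}
M_{ij}&=\begin{pmatrix}E(n,j)&E(n-1,j)\\
-q^LE(n-1,j-1)&-q^{L-1}E(n-2,j-1)\end{pmatrix},\\
N_{ij}&=\begin{pmatrix}E(n-1,j)&E(n-2,j-1)\\
q^LE(n-1,j-1)&q^{L-1}E(n-2,j-2)\end{pmatrix},\qquad
P_i=\begin{pmatrix}1&q^{-i}\\0&-1\end{pmatrix}.
\end{align*}
Then
\begin{equation}
P_iM_{ij}=\begin{pmatrix}E(n-1,j)&E(n-2,j)\\
q^LE(n-1,j-1)&q^{L-1}E(n-2,j-1)\end{pmatrix}=N_{ij}P_j ,
\label{eq:conj}
\end{equation}
by \eqref{eq:p1} in the top row for the first equality, and by \eqref{eq:p2}
in the right column for the second. Three applications of \eqref{eq:conj}
give $P_iM_{ij}M_{jk}M_{ki}=N_{ij}N_{jk}N_{ki}P_i$, and therefore
\begin{equation}
\tr(M_{ij}M_{jk}M_{ki})=\tr(N_{ij}N_{jk}N_{ki}).
\label{eq:trace}
\end{equation}

Let us expand these traces. With rows and columns indexed by $r,s\in\{0,1\}$,
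\begin{align*}
M_{ij}(r,s)&=(-1)^rq^{r(L-s)}E(L-i-r-s,\,j-r),\\
N_{ij}(r,s)&=q^{r(L-s)}E(L-i-1-s,\,j-r-s).
\end{align*}
Put $\hat w_L(i,j,k)=E(L-i,j)E(L-j,k)E(L-k,i)$. Since
$T_L-T_{L-d}=dL-\alpha\beta-\beta\gamma-\gamma\alpha$, the products
\[
M_{ij}(\beta,\gamma)M_{jk}(\gamma,\alpha)M_{ki}(\alpha,\beta)
\quad\text{and}\quad
N_{ij}(\gamma,\alpha)N_{jk}(\alpha,\beta)N_{ki}(\beta,\gamma)
\]
are the general terms on the left and on the right of \eqref{eq:wrec}, with
$\hat w$ in place of $w$. So \eqref{eq:trace} is \eqref{eq:wrec} for $\hat w$.

It remains to remove the hats. For any integers $L,i,j,k$ we have
\begin{equation}
\hat w_L(i,j,k)=w_L(i,j,k)\qquad\text{if }\min(i,j,k)\le L .
\label{eq:hat}
\end{equation}
Indeed, this is clear if one of $i,j,k$ is negative, or if none exceeds $L$.
Otherwise, after a cyclic permutation, $0\le i\le L<j$, and the first factor
of each side is zero. Now every term $w_{L'}(i',j',k')$ of \eqref{eq:wrec}
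satisfies
\[
L'-i'\ge L-i-2,\qquad L'-i'-j'\le L-i-j,
\]
along with the cyclic permutations of these inequalities. If
$\min(i,j,k)\le L-2$, the first inequality shows that \eqref{eq:hat} applies
to every term. If not, then $i+j\ge2L-2>L$, and the second shows that every
term of \eqref{eq:wrec} is zero. \qed

\medskip

Next, we put Lemma~\ref{lem:1} in generating function form. Let
\begin{equation}
\begin{aligned}
\Phi(x)&=\frac{1+ABCx^2}{(1-Ax)(1-Bx)(1-Cx)},\\
R(x)&=\frac{(1+ABx)(1+ACx)(1+BCx)}{(1-Ax)(1-Bx)(1-Cx)} .
\end{aligned}
\label{eq:PhiR}
\end{equation}

\begin{lem}\label{lem:2}
The series $g(x)=\sum_{L\ge0}q^{-T_L}W_Lx^L$ satisfies
\begin{equation}
g(x)=\Phi(x)+R(x)\,\frac xq\,g\Big(\frac xq\Big).
\label{eq:qdiff}
\end{equation}
\end{lem}

Since $(x/q)g(x/q)=\sum_{L\ge1}q^{-T_L}W_{L-1}x^L$, we must show that
\begin{multline*}
(1-Ax)(1-Bx)(1-Cx)\sum_{L\ge0}q^{-T_L}W_Lx^L\\
=1+ABCx^2+(1+BCx)(1+ACx)(1+ABx)\sum_{L\ge1}q^{-T_L}W_{L-1}x^L .
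\end{multline*}
For $L\ge3$, equality of the coefficients of $x^L$ is \eqref{eq:wrec},
multiplied by $q^{-T_L}A^iB^jC^k$ and summed over $i,j,k$. For the first
three coefficients, let $e_1,e_2,e_3$ be the elementary symmetric functions
of $A,B,C$. By \eqref{eq:W},
\[
W_0=1,\quad W_1=1+e_1q,\quad
W_2=1+e_1q+(e_1+e_2)q^2+(e_1^2-e_2+e_3)q^3,
\]
so both sides begin with
$1+q^{-1}x+(q^{-3}+e_1q^{-2}+e_2q^{-1}+e_3)x^2$. \qed

\section{The weighted partition identity and G\"ollnitz's theorem}

A \emph{chain} of a partition $\pi$ into distinct parts is a maximal set of
parts that are consecutive integers. Following \cite{AB2}, we give a chain
with $l$ parts the weight $\phi_l$ if it contains $1$, and the weight
$\rho_l$ if it does not, where
\begin{align*}
\phi_l&=\sum_{i+j+k=l}A^iB^jC^k+ABC\sum_{i+j+k=l-2}A^iB^jC^k,\\
\rho_l&=F_l+A(B+C)F_{l-1}+A^2BCF_{l-2},\qquad
F_l=\phi_l+BC\sum_{j+k=l-1}B^jC^k .
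\end{align*}
Here all summation variables are nonnegative. Let $\omega(\pi)$ be the product
of the weights of the chains of $\pi$, and let $|\pi|$ be the sum of its
parts. We can now state \cite[Theorem~4]{AB2}.

\begin{thm}[Alladi, Berkovich]\label{thm:2}
For $L\ge0$, let $D_L$ be the set of partitions into distinct parts $\le L$.
Then
\begin{equation}
\sum_{\pi\in D_L}\omega(\pi)q^{|\pi|}=W_L(A,B,C).
\label{eq:weighted}
\end{equation}
\end{thm}

To prove this, note that $\sum_l\phi_lx^l=\Phi(x)$. Adding
$BCx/\{(1-Bx)(1-Cx)\}$ gives
\[
\sum_lF_lx^l=\frac{1+BCx}{(1-Ax)(1-Bx)(1-Cx)},
\]
and multiplying this by $(1+ABx)(1+ACx)$ gives $\sum_l\rho_lx^l=R(x)$. Thus
the coefficient of $x^L$ in \eqref{eq:qdiff} says that
\begin{equation}
W_L=\phi_Lq^{T_L}+\sum_{l=0}^{L-1}\rho_l\,q^{T_L-T_{L-l}}\,W_{L-l-1}
\qquad(L\ge0).
\label{eq:chain}
\end{equation}
The left hand side of \eqref{eq:weighted} obeys the same recurrence. Indeed,
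sort the partitions in $D_L$ by the length $l$ of the chain containing $L$,
with $l=0$ if $L$ is not a part. If $l=L$, the partition is $1+2+\dots+L$.
If $l<L$, the chain contributes $\rho_lq^{T_L-T_{L-l}}$ (note that
$\rho_0=1$), and the other parts form an arbitrary member of $D_{L-l-1}$.
Since \eqref{eq:chain} determines its solution, Theorem~\ref{thm:2}
follows. \qed

\medskip

We can now reverse the order of deduction in \cite{AB2}. A Type--$1$
partition \cite{AAG} is a partition into distinct integers, each carrying one
of the colors
\[
\mathbf{AB}<\mathbf{AC}<\mathbf A<\mathbf{BC}<\mathbf B<\mathbf C,
\]
of which $\mathbf A,\mathbf B,\mathbf C$ are called primary. The part $1$ must
have a primary color. If $n$ and $n+1$ are both parts, then either $n+1$ has
the higher color, or the two have the same primary color. The bounded
G\"ollnitz theorem of \cite{AB1}, in generating function form, is as follows.

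\begin{crl}\label{crl:1}
Let a part $n$ in color $\mathbf A,\mathbf B,\dots,\mathbf{BC}$ have weight
$Aq^n,Bq^n,\dots,BCq^n$, respectively. Then $W_L(A,B,C)$ is the generating
function of Type--$1$ partitions with no part larger than $L$.
\end{crl}

Different chains are colored independently. Along a chain the colors increase
weakly, and only primary colors may repeat. So, with $x$ marking the length,
the colorings of a chain not containing $1$ are generated by $R(x)$. In a
chain containing $1$, the colors $\mathbf{AB}$ and $\mathbf{AC}$ cannot occur,
and $\mathbf{BC}$ can occur only after $\mathbf A$. These colorings are
generated by
\[
\Big\{1+\frac{Ax}{1-Ax}(1+BCx)\Big\}\frac1{(1-Bx)(1-Cx)}=\Phi(x).
\]
Hence the colorings of $\pi$ have total weight $\omega(\pi)q^{|\pi|}$, and
Theorem~\ref{thm:2} applies. \qed

\section{Lebesgue's identity and the two-parameter extension of \eqref{eq:jtp}}

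The other identities of \cite{AB2} named in \S1 correspond to cancellations
in \eqref{eq:PhiR}. Iterating \eqref{eq:qdiff}, we find that
\[
g(x)=\sum_{n\ge0}x^nq^{-T_n}\Phi(xq^{-n})\prod_{m=0}^{n-1}R(xq^{-m}).
\]
Since $T_{n+t}=T_n+T_t+nt$, the coefficient of $x^L$ gives
\begin{equation}
W_L=\sum_{t=0}^Lq^{T_t}\,[x^t]\,\Phi(x)R(xq)R(xq^2)\cdots R(xq^{L-t}).
\label{eq:iter}
\end{equation}

First let $(A,B,C)=(z,-z,1)$. Then $\Phi(x)=1/(1-x)$ and
$R(x)=(1-z^2x)/(1-x)$. By \eqref{eq:euler} and \eqref{eq:cauchy}, the term
$t=i$ of \eqref{eq:iter} is
\[
q^{T_i}[x^i]\frac{(z^2xq)_{L-i}}{(x)_{L-i+1}}
=\sum_{j\ge0}q^{T_i+T_j}(-z^2)^j\qBin{L-i}{j}\qBin{L-j}{i-j}.
\]
Because $\qBin{L-i}{j}\qBin{L-j}{i-j}=\qBin{L-j}{i}\qBin{i}{j}$, we obtain
the polynomial analogue of Lebesgue's identity \cite[\S6]{AB2}:
\begin{equation}
\sum_{i,j\ge0}q^{T_i+T_j}(-z^2)^j\qBin{L-j}{i}\qBin{i}{j}
=\sum_{i,j,k\ge0}(-1)^jz^{i+j}w_L(i,j,k).
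\label{eq:leb}
\end{equation}

Next let $C=-1$. Then $R(x)=(1+ABx)/(1+x)$, and partial fractions give
\begin{equation}
\phi_j=\frac{A^{j+1}}{1+A}+\frac{B^{j+1}}{1+B}
+\frac{(-1)^j(1-AB)}{(1+A)(1+B)} .
\label{eq:phi}
\end{equation}
The term with index $t$ in \eqref{eq:iter} is divisible by $q^{T_t}$, so we
may let $L\to\infty$ term by term. By \eqref{eq:W} and the case $n\to\infty$
of \eqref{eq:euler}, $W_L$ tends to $(-Aq,-Bq,q)_\infty$. By
\eqref{eq:cauchy},
\[
\prod_{m\ge1}R(xq^m)=\frac{(-ABxq)_\infty}{(-xq)_\infty}
=\sum_{i\ge0}\frac{(AB)_i}{(q)_i}(-xq)^i .
\]
Thus, with $\phi_j$ as in \eqref{eq:phi},
\begin{equation}
\sum_{i,j\ge0}(-1)^iq^{T_{i+j}+i}\frac{(AB)_i}{(q)_i}\,\phi_j
=(-Aq,-Bq,q)_\infty ,
\label{eq:two}
\end{equation}
which is the two-parameter extension \cite[(5.1)]{AB2} of Jacobi's identity.

Finally, if $(A,B,C)=(z,z^{-1},-1)$, then $R(x)=1$ and
$\phi_t=(z^{-t}+z^{t+1})/(1+z)$. In this case \eqref{eq:iter} is exactly
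\eqref{eq:main}, so Lemma~\ref{lem:2} also gives a second proof of
Theorem~\ref{thm:1}.

\section{Outlook}

In the argument above, the bounded G\"ollnitz theorem rests on the matrix
relation \eqref{eq:conj}. The key identities with two and three independent
bounds in \cite{AB1} and \cite{BR}, and Warnaar's extensions of
\eqref{eq:main} by a further parameter \cite{W}, have not been treated here.
It is natural to ask whether a similar relation accounts for them as well.

\end{document}
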